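\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\im}{\operatorname{im}}
\begin{document}
\title{\textbf{Riemannian foliations of products of round spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct inhomogeneous Riemannian foliations of $S^7\times S^m$ for every $m\ge7$; show that a Riemannian foliation of a product of round spheres induces a Riemannian foliation on each slice; and classify the Riemannian foliations of every product having neither a factor $S^{15}$ nor two factors $S^7$ and $S^m$ with $m\ge7$. These are exactly the products of spheres on which all Riemannian foliations are homogeneous. In particular, every Riemannian foliation of $SU(2)^k$ with a bi-invariant metric is a biquotient foliation.
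\end{abstract}

\section{Introduction}

Let $\F$ be a smooth foliation of a complete Riemannian manifold. Its leaves are connected and of equal dimension, but need not be closed. Write $\V$ for the tangent (vertical) distribution and $\Hh$ for the normal (horizontal) one. The foliation is \emph{Riemannian} if it satisfies the following equivalent conditions:
\begin{itemize}
\item[1.] a geodesic that starts horizontally stays horizontal;
\item[2.] holonomy along the leaves preserves the metric of $\Hh$;
\item[3.] locally, the leaves are the fibres of a Riemannian submersion.
\end{itemize}
It is \emph{homogeneous} if its leaves are the orbits of a connected Lie group of isometries.

The Riemannian foliations of a round sphere were classified in three steps. Gromoll and Grove \cite{GG} proved homogeneity for leaves of dimension at most $3$. Wilking \cite{W1} showed that the Hopf fibration is the only Riemannian submersion of $S^{15}$ with $7$-dimensional fibres. Lytchak and Wilking \cite{LW} excluded all other cases. Recently Radeschi, Scoffone and Wiemeler \cite{RSW} treated the other compact symmetric spaces of rank one.

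Much less is known in higher rank; see \cite{GW} for background. Grove \cite{Gr} asked for the Riemannian submersions of compact Lie groups with bi-invariant metrics. Munteanu \cite{Mu} proved that one-dimensional Riemannian foliations of such groups are homogeneous. Kerin and Shankar \cite{KS} found submersions of simple groups that are not biquotient projections.

On products of spheres, the work so far concerns mainly isoparametric hypersurfaces. Urbano \cite{U} classified them in $S^2\times S^2$, and de Lima and Pipoli \cite{LP} proved that their angle function is constant in a product of two space forms. Wang \cite{Wa} studied $S^n\times S^n$ by the following method. The behaviour of normal geodesics forces the angle to be constant. Each slice then inherits an isoparametric foliation, to which the theory on a single sphere applies. Hence the defining function is a polynomial in each variable separately, and so a polynomial.

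We apply this method to regular foliations of any codimension, on a product
$$M=S_1\times\dots\times S_k$$
of round spheres of arbitrary radii and of dimensions $n_i\ge2$. Killing fields take the place of polynomials. A field that is Killing in each variable separately need not come from a Killing field of $M$, and most of the work is to find out when this can fail.

For $I\subset\{1,\dots,k\}$, let $M_I$ be the product of the $S_i$ with $i\in I$. A \emph{slice} is a submanifold $M_I\times\{z\}$ with $z\in M_{I^c}$. If $M_I$ is tangent to the leaves everywhere, then $\F$ is pulled back from $M_{I^c}$, and we call the factors of $M_I$ trivial. Our result is the following.

\begin{theorem}
\begin{itemize}
\item[(A)] A Riemannian foliation of $M$ remains Riemannian when the radii are changed, and it induces a regular Riemannian foliation on every slice.
\item[(B)] Let $\F$ be a Riemannian foliation of $M$. Suppose that its leaves have dimension at most $6$, or that $M$ has neither a factor $S^{15}$ nor two factors $S^7$ and $S^m$ with $m\ge7$. Then $\F$ is homogeneous. After its trivial factors are removed, it consists of the orbits of a locally free isometric action of $\R^a\times SU(2)^b$.
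\item[(C)] If $M$ has a factor $S^{15}$, or two factors $S^7$ and $S^m$ with $m\ge7$, then it has an inhomogeneous Riemannian foliation with leaves $S^7$.
\end{itemize}
\end{theorem}

Thus both hypotheses in (B) are sharp. The actions in (B) are described by a condition on weights in Subsection \ref{homeg}. Taking all $n_i=3$ answers Grove's question for $SU(2)^k$: every Riemannian foliation consists of the orbits of a connected subgroup of $SU(2)^k\times SU(2)^k$. We do not classify the inhomogeneous foliations of the products in (C).

Section \ref{pre} collects facts about a single sphere and about four-forms. Section \ref{eg} gives examples and proves (C). Section \ref{prop} proves (A) and reduces homogeneity to a condition on pairs of factors. Section \ref{class} analyses this condition and proves (B).

\section{Preliminaries}\label{pre}

For a Euclidean space $V$ we identify $\so(V)$ with the Killing fields of its unit sphere. We also identify it with $\Lambda^2V$, so that $\langle X,x\wedge\xi\rangle=\langle Xx,\xi\rangle$. A four-form $\Omega$ on $V$ is regarded as a symmetric bilinear form on $\Lambda^2V$, and so as an endomorphism with image $\im\Omega\subset\so(V)$. By the Pl\"ucker relations, the quadratic forms that vanish on all decomposable $2$-vectors are exactly the four-forms.

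\subsection{Riemannian foliations of a sphere}

\begin{lemma}[{\cite[Corollary 1.2]{LW}}]\label{LW}
A Riemannian foliation of $S^n$ has a single leaf, or is congruent to the Hopf fibration $S^{15}\to S^8$, or consists of the orbits of a locally free isometric action with Lie algebra $\g=0$, $\R$ or $\su(2)$, where $\dim\g<n$.
\end{lemma}

We call foliations of the third kind \emph{ordinary}. The nonzero elements of $\g$ are invertible matrices. Hence
\begin{equation}\label{parity}
n\text{ is odd if }\dim\g=1,\qquad n\in\{7,11,15,\dots\}\text{ if }\dim\g=3.
\end{equation}

For any Riemannian foliation, a vertical Killing field commutes with the horizontal projectable fields. So if it vanishes at a point, it vanishes along every horizontal curve through that point.

\begin{lemma}\label{ord}
For an ordinary foliation, every vertical Killing field lies in $\g$. A smooth function on a connected open set is constant if its horizontal derivatives vanish.
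\end{lemma}

\begin{proof}
By Wilking \cite[Theorem 1]{W2}, any two points are joined by a horizontal curve, since the curvature is positive. Given a vertical Killing field, subtract an element of $\g$ so that it vanishes at one point. It then vanishes everywhere. The distribution $\Hh$ is real analytic and has a single orbit, so it is bracket generating by Nagano's theorem \cite{Na}. This gives the second claim.
\end{proof}

\begin{lemma}\label{rigid}
Let $\F_s$ be a smooth family of ordinary foliations of $S^n$. Let $\psi_s$ be an isotopy with $\psi_0=\mathrm{id}$ that maps $\F_0$ to $\F_s$ and preserves the transverse metrics. Then $X=\partial_s\psi_s|_{s=0}$ is the sum of a Killing field and a field tangent to $\F_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{ord}, the algebras $\g_s$ are solution spaces of constant dimension of a smooth family of linear equations. So they vary smoothly. The case $\g_0=0$ is clear.

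Let $\g_0=\su(2)$. Semisimple subalgebras are rigid, so $\g_s=h_s\g_0h_s^{-1}$ for a smooth path $h_s$ in $SO(n+1)$ with $h_0=1$. Then $h_s^{-1}\psi_s$ induces a path of isometries of $S^n/SU(2)$. Mendes \cite{Me} proved that, for a compact group $G\subset O(n+1)$, the centralizer of $G$ maps onto a group containing the identity component of $\mathrm{Isom}(S^n/G)$. Hence $X-\dot h_0$ has the same projection as a Killing field.

Let $\g_s=\R J_s$. Omitting the index $s$, put $\rho=|Jx|$ and $\theta=\rho^{-2}\langle Jx,\cdot\rangle$. Define a basic $2$-form by $\omega(\xi,\eta)=\rho^{-1}\langle J\xi,\eta\rangle$ for horizontal $\xi,\eta$. Then $d\theta=2\omega/\rho$, and the round metric is $g=g^T+\rho^2\theta^2$, where $g^T$ is the transverse metric. For horizontal $\xi$ we have
$$\rho^2|\iota_\xi\omega|=|Jx\wedge J\xi|,$$
and the right side is a positive constant along each horizontal geodesic.

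By O'Neill's formula the transverse sectional curvature is $1+3\omega(\xi,\eta)^2$. So $\psi_s^*\omega_s=\pm\omega_0$, and the sign is $+$ by continuity. The displayed identity now shows that the basic function $\psi_s^*\rho_s/\rho_0$ is constant. Rescale $J_s$ to make it $1$. Then $\psi_s^*d\theta_s=d\theta_0$, so $\partial_s\psi_s^*\theta_s|_{s=0}=-df$ for some function $f$. Differentiating $\psi_s^*g=g_0^T+\rho_0^2(\psi_s^*\theta_s)^2$ gives
$$\mathcal{L}_Xg=-2\rho_0^2\,\theta_0\,df=-\mathcal{L}_{fJ_0x}\,g.$$
Thus $X+fJ_0x$ is a Killing field.
\end{proof}

\subsection{Four-forms}

\begin{lemma}\label{division}
Let $Y_b$ be a basis of the Lie algebra $\g\subset\so(V)$ of an ordinary foliation. Let $q$ be a quadratic form on $\Lambda^2V$ with $q(x\wedge\xi)=0$ whenever $\xi\perp\g x$. Then there are $C_b\in\so(V)$ such that $q(\omega)+\sum_b\langle Y_b,\omega\rangle\langle C_b,\omega\rangle$ is a four-form.
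\end{lemma}

\begin{proof}
Put $\mu_b(x,\xi)=\langle Y_bx,\xi\rangle$. We claim that the $\mu_b$ generate a prime ideal of $\mathbb{C}[x,\xi]$ whose real zeros are Zariski dense in its zero set $N$. This is clear if $\dim\g\le1$.

Let $\g=\su(2)$, so that $\dim V\ge8$. Nonzero semisimple elements of $\g_\mathbb{C}$ are invertible. So the isotropy algebra of a vector $x\ne0$ is zero or a nilpotent line. These lines form a curve, and each has a kernel of dimension at most $\frac12\dim V$. Hence the vectors with nonzero isotropy have codimension at least $3$, and the part of $N$ over them has codimension at least $5$. Over the other vectors $N$ is a vector bundle of codimension $3$, cut out transversally. Every component of $N$ has codimension at most $3$. So $N$ is an irreducible and generically reduced complete intersection, hence reduced. The vector bundle is defined over $\R$, and the claim follows.

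Therefore $q(x\wedge\xi)=-\sum_b\mu_bc_b(x,\xi)$ with real bilinear forms $c_b$. The substitution $(x,\xi)\mapsto(\xi,-x)$ fixes $q$ and the $\mu_b$. So we may replace each $c_b$ by its skew part.
\end{proof}

We use the skew-torsion holonomy theorem of Olmos and Reggiani \cite{OR} and Nagy \cite{Ng} in the following form. Let $\mathfrak{h}\subsetneq\so(E)$ be an irreducible subalgebra, and let $\Theta$ be a three-form with $\iota_u\Theta\in\mathfrak{h}$ for all $u\in E$. Then $\Theta$ is $\mathfrak{h}$-invariant.

\begin{lemma}\label{skew}
Let $\mathfrak{a}\subset\so(V)$ be a subalgebra and $\Omega\ne0$ a four-form with $\im\Omega\subset\mathfrak{a}$. Then there is a subspace $E$ such that
$$\mathfrak{a}=\so(E)\oplus\mathfrak{a}',\qquad\Omega=\Omega_E+\Omega',$$
where $\mathfrak{a}'\subset\so(E^\perp)$, $0\ne\Omega_E\in\Lambda^4E$ and $\Omega'\in\Lambda^4E^\perp$.
\end{lemma}

\begin{proof}
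Let $\mathfrak{h}$ be spanned by the images of all four-forms with image in $\mathfrak{a}$. It is an ideal of $\mathfrak{a}$. Split $V$ orthogonally into irreducible $\mathfrak{h}$-modules $E_\alpha$. Any such four-form vanishes when its last two arguments lie in different summands. By skew-symmetry it is a sum of four-forms on the $E_\alpha$. Hence $\mathfrak{h}=\bigoplus\mathfrak{h}_\alpha$ with $\mathfrak{h}_\alpha\subset\so(E_\alpha)$.

Choose $E=E_\alpha$ with $\Omega_E\ne0$, and $x\in E$ with $\Theta=\iota_x\Omega_E\ne0$. The kernel of $\Theta$ is a proper subspace containing $x$, so $\Theta$ is not $\mathfrak{h}_\alpha$-invariant. Therefore $\mathfrak{h}_\alpha=\so(E)$. Finally, $E$ is an isotypic component for the ideal $\mathfrak{h}$, so it is preserved by $\mathfrak{a}$.
\end{proof}

\subsection{Vector fields on real projective spaces}

\begin{lemma}\label{RP}
Let $m\ge3$ and $c\in\{0,1,3\}$. Suppose that $T\R P^m$ is spanned by $m+c$ vector fields. Then $m\le7$. Moreover $c=3$ if $m=4$ or $5$, and $c\ne0$ if $m=6$.
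\end{lemma}

\begin{proof}
There is a bundle $\nu$ of rank $c$ such that $T\R P^m\oplus\nu$ is trivial. For $m\le7$ its Stiefel--Whitney class is $(1+t)^{7-m}$, which gives the last two claims.

For $m\ge8$ we use Atiyah's argument \cite{At}. By Adams \cite{Ad}, $\widetilde{KO}(\R P^m)$ is cyclic of order $2^{\phi(m)}$, where $\phi(m)$ counts the $s\in\{1,\dots,m\}$ with $s\equiv0,1,2,4\bmod8$. The reduced class $x$ of the tautological line bundle is a generator, and $x^2=-2x$. Since $\nu-c=-(m+1)x$ and $c<4$,
$$0=\gamma^4(\nu-c)=-8\tbinom{m+4}{4}x.$$
The largest power of $2$ dividing $8\binom{m+4}{4}$ is $8$ for $m=8$, and at most $2(m+4)$ in general. But $2^{\phi(8)}=16$, and $2^{\phi(m)}>2(m+4)$ for $m\ge9$.
\end{proof}

\section{Examples of Riemannian Foliations in Products of Spheres}\label{eg}

From now on $S_i$ is a sphere about the origin of a Euclidean space $V_i$.

\subsection{Homogeneous examples}\label{homeg}

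Let $\g=\R^a\oplus\su(2)^b$ act on each $V_i$ by skew-symmetric matrices, and let $\mathfrak{t}\subset\g$ be maximal abelian. An element of $\g$ has a zero on $M$ exactly when it is singular on every $V_i$. So the action is locally free if and only if, for every choice of one weight from each $V_i\otimes\mathbb{C}$, the chosen weights span $\mathfrak{t}^*$. The orbits then form a Riemannian foliation.

No other Lie algebra $\g\subset\bigoplus\so(V_i)$ acts locally freely. Indeed, $\g$ is reductive. Suppose it has a simple ideal $\mathfrak{h}$ of rank at least $2$, and let $X$ be a nonzero element of the subalgebra $\su(2)$ of a long root. If $X$ were invertible on some $V_i$, then $-1\in SU(2)$ would act there as $-\mathrm{id}$, and so would centralize $\mathfrak{h}$. This is false, because some root takes the value $1$ on a long coroot. So $X$ has a zero on $M$.

\subsection{Examples with a factor $S^{15}$}

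The Hopf fibration $S^{15}\to S^8$ is not homogeneous \cite{GuW}. Neither is its product with the foliation of the other factors by points.

\subsection{Examples on $S^7\times S^m$}

Let $m\ge7$ and write $\R^{m+1}=\mathbb{O}\oplus V'$. With unit spheres, define
$$\pi:S^7\times S^m\to S^m,\qquad\pi(a,(y,w))=(ay,w).$$
This is a submersion with fibres $S^7$. For $V'=0$ it is the octonion multiplication used in \cite[Section 3.4]{Wa}.

Take a covector $(\zeta,\zeta')$ at $(z,w)=(ay,w)$ and pull it back by $\pi$. The component along $S^m$ has norm $|(\zeta,\zeta')|$, since $a$ acts isometrically. If $b_1,\dots,b_7$ is an orthonormal basis of $a^\perp$, the component along $S^7$ has squared norm
$$\sum_j\langle b_jy,\zeta\rangle^2=|z|^2|\zeta|^2-\langle z,\zeta\rangle^2.$$
Neither norm depends on $a$. So the fibres form a Riemannian foliation, for any radii.

Let $(A,B)$ be a vertical Killing field. Then $B$ takes values in $\mathbb{O}$, so it vanishes on $V'$, and $(Aa)y+a(By)=0$ for all $a,y\in\mathbb{O}$. Put $p=A1$, an imaginary octonion. Setting $a=1$ gives $By=-py$, and then $y=1$ gives $Aa=ap$. So $(ap)y=a(py)$ for all $a,y$, which forces $p=0$. Hence the foliation is not homogeneous. Multiplying by the point foliation of the other factors completes the proof of (C).

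\section{Properties of Riemannian Foliations in Products of Spheres}\label{prop}

Let $\F$ be a Riemannian foliation of $M$. We write $\xi_i$ and $\xi_I$ for the components of a vector or covector $\xi$.

\subsection{The angle functions}

Identify $\Hh$ with the conormal bundle of $\F$. This is a closed coisotropic submanifold of $T^*M$. Its characteristic curves are obtained by holonomy transport of a covector along a curve in a leaf. So a Hamiltonian field is tangent to $\Hh$ at $\xi$ exactly when its Hamiltonian has zero derivative along the characteristic curves through $\xi$. Let $a_i(\xi)$ be the norm of $\xi_i$ for the round metric of radius $1$.

\begin{lemma}\label{angle}
Each $a_i$ is invariant under holonomy. Hence $\Hh$ is invariant under the geodesic flow of each $M_I$, acting with the other components fixed.
\end{lemma}

\begin{proof}
The geodesic flow of $M$ has Hamiltonian $\frac12\sum c_ia_i^2$ with constants $c_i>0$, and it preserves $\Hh$. Let $\xi(s)$ be a characteristic curve, and put $I(s)=\{i:a_i(s)>0\}$. Near $\xi(s)$, the functions $a_i$ with $i\in I(s)$ generate commuting $2\pi$-periodic flows. The closure of the geodesic orbit of $\xi(s)$ is the orbit of a subtorus. Its Lie algebra $\mathfrak{t}(s)\subset\R^{I(s)}$ is the smallest rational subspace containing $(c_ia_i(s))_i$. This orbit lies in $\Hh$, so
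$$\sum_{i\in I(s)}\eta_i\,a_i'(s)=0\qquad\text{for all }\eta\in\mathfrak{t}(s).$$

The pair $(I(s),\mathfrak{t}(s))$ takes countably many values. So all but countably many $s$ are limits of other parameters with the same pair. For such $s$ we have $(c_ia_i'(s))_i\in\mathfrak{t}(s)$, and therefore $\sum_{i\in I(s)}c_ia_i'(s)^2=0$. For $i\notin I(s)$ the function $a_i^2$ has a minimum at $s$. Thus $(a_i^2)'$ vanishes off a countable set, and so everywhere.
\end{proof}

It follows that $\F$ is Riemannian for all radii. From now on the radii are $1$.

\subsection{Slices}

Put $\V_I=\V\cap TM_I$ and $\V_i=\V_{\{i\}}$. The orthogonal complement of $\V_I$ in $TM_I$ is the projection of $\Hh$.

\begin{lemma}\label{slice}
On each slice $M_I\times\{z\}$, the distribution $\V_I$ has constant rank and is tangent to a Riemannian foliation. The projection $D(z)$ of $\V_{(x,z)}$ to $T_zM_{I^c}$ does not depend on $x\in M_I$.
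\end{lemma}

\begin{proof}
The rank of the quadratic form $\sum_{i\in I}a_i^2$ on $\Hh$ is $\dim M_I-\dim\V_I$. By Lemma \ref{angle} it is constant along each leaf $L$. So the projection $L\to M_{I^c}$ has constant rank. Its fibre $L_z$ is an immersed submanifold of the slice with tangent spaces $\V_I$, and the projection of $\V$ is locally constant along $L_z$.

The orthogonal complement of that projection consists of the $\eta$ with $(0,\eta)\in\Hh$. For $\xi\in\Hh$, apply the geodesic flow of $M_I$ to both $\xi$ and $\xi+(0,\eta)$. Subtracting shows that $(0,\eta)$ stays horizontal along the geodesic with initial velocity $\xi_I$. So the projection of $\V$ is constant along the geodesics of the slice normal to $L_z$. These cover a neighbourhood of any given point of $L_z$. The projection is thus locally constant, hence constant, and so is $\dim\V_I$. Finally, a geodesic of the slice that starts normal to $\V_I$ stays so, by Lemma \ref{angle}.
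\end{proof}

This completes the proof of (A).

\subsection{Killing fields along slices}

Consider a slice $S_i\times\{z\}$. Let $\mathcal{K}_i(z)$ be the space of pairs $(X,v)$, with $X\in\so(V_i)$ and $v$ a tangent vector at $z$, such that $(Xx,v)\in\V$ for all $x\in S_i$.

\begin{lemma}\label{killing}
If the foliation of $S_i\times\{z\}$ is ordinary, then evaluation $\mathcal{K}_i(z)\to\V_{(x,z)}$ is an isomorphism for every $x$.
\end{lemma}

\begin{proof}
Injectivity follows from Lemma \ref{ord}. The Lie algebra of the slice spans $\V_i$, so it remains to show that every $v\in D(z)$ occurs in some pair.

Let $z(s)$ be the projection of a curve in a leaf, with $z'(0)=v$. The slices over $z(s)$ have the same leaf dimension. By Lemma \ref{slice} there are smooth vector fields $X_s$ on $S_i$ such that $(X_s,z'(s))$ is vertical. Their flow $\psi_s$ induces the holonomy of $\F$. So it maps the foliation of the slice over $z$ to that of the slice over $z(s)$. It preserves the transverse metrics, because $a_i$ is holonomy invariant. By Lemma \ref{rigid}, $X_0$ differs from a Killing field by a section of $\V_i$.
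\end{proof}

\subsection{Homogeneity}

From now on assume the hypothesis of (B). Then no slice carries the Hopf fibration $S^{15}\to S^8$. So each slice $S_i\times\{z\}$ is either tangent to $\F$ or has an ordinary foliation.

\begin{lemma}\label{spread}
A Killing field of $M$ that is vertical on a nonempty open set is vertical everywhere. If the vertical Killing fields span $\V$ at one point, then $\F$ is their orbit foliation.
\end{lemma}

\begin{proof}
Let $X$ be vertical on an open product $\prod O_l$. Take a slice $S_i\times\{z\}$ meeting this set, and let $v\in D(z)$ be the component of $X$ at $z$. If the slice is tangent to $\F$, then $X$ is vertical on it by Lemma \ref{slice}. Otherwise choose $(X',v)\in\mathcal{K}_i(z)$. The field $X_i-X'$ is tangent to the analytic foliation of the slice on $O_i$, hence everywhere. So we may replace $O_i$ by $S_i$. Doing this for each $i$ gives the first claim.

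An orbit of dimension $\dim\V$ is complete and open in a leaf, so it is that leaf. The union of these orbits is open and saturated. At a point $p$ outside this union, the isotropy algebra vanishes along the horizontal geodesics from $p$. So the orbits through a local transversal at $p$ also have smaller dimension. The complement is therefore open too, and so it is empty.
\end{proof}

Fix a product $O=\prod O_l$ of small open balls on which every $\dim\V_i$ is a constant $d_i$. If $d_i=n_i$, then $\so(V_i)$ is vertical by Lemma \ref{spread}, and $S_i$ is a trivial factor. We remove these factors. Then $d_i\in\{0,1,3\}$ and $d_i<n_i$ for all $i$.

We say that a slice $S_i\times S_j\times\{w\}$ meeting $O$ is \emph{flat} if $\V$ is spanned on $O_i\times O_j\times\{w\}$ by vertical fields
$$(Xx,Yy,v),\qquad X\in\so(V_i),\quad Y\in\so(V_j),\quad v\text{ constant}.$$

\begin{lemma}\label{flat}
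If all such slices are flat, then $\F$ is the orbit foliation of a locally free isometric action.
\end{lemma}

\begin{proof}
Over $O$ the spaces $\mathcal{K}_i(z)$ have constant dimension, so they vary smoothly. Define a connection on $\V|_O$ by declaring the elements of $\mathcal{K}_i(z)$ parallel along $O_i\times\{z\}$, for every $i$. Its curvature vanishes on two vectors tangent to one factor. By flatness it also vanishes on two vectors tangent to different factors. So $\V|_O$ has a parallel frame.

The $i$-th component of a parallel section is Killing along $S_i$ and constant along the other factors. Thus the parallel sections are exactly the restrictions of the vertical Killing fields. Now apply Lemma \ref{spread}.
\end{proof}

\section{Classification of Riemannian Foliations in Products of Spheres}\label{class}

Fix a slice $S_1\times S_2\times\{w\}$ meeting $O$, after renumbering the factors. Let $\W=\V_{\{1,2\}}$ be the tangent distribution of its foliation, of rank $d$. By Lemma \ref{slice}, the projections $D_1(x)$ and $D_2(y)$ of $\W_{(x,y)}$ to the two factors depend only on $x$ and on $y$, respectively. We have
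\begin{equation}\label{dims}
\dim D_1(x)=d-\dim\V_2,\qquad\dim D_2(y)=d-\dim\V_1.
\end{equation}

Let $\mathfrak{a}_i\subset\so(V_i)$ consist of the Killing fields everywhere tangent to $D_i$. It is a Lie algebra, since projections of leaves are integral manifolds of $D_i$ through every point. For $y\in O_2$, let $\mathfrak{k}(y)\subset\mathfrak{a}_1$ consist of the $X$ for which there is $u\in D_2(y)$ with $(Xx,u)\in\W$ for all $x$. By Lemma \ref{killing},
\begin{equation}\label{span}
\dim\mathfrak{k}(y)\le d,\qquad\mathfrak{k}(y)x=D_1(x)\quad\text{for all }x\in S_1.
\end{equation}
In particular the rank of $D_1$ is maximal on a dense set. So the maximum is $d-d_2$.

\subsection{The obstruction to flatness}

An \emph{obstruction on $V_1$} is a four-form $\Omega\ne0$ on $V_1$ such that $\im\Omega\subset\mathfrak{a}_1$ and, for some $y\in O_2$,
$$\Omega(\omega,\omega)=0\qquad\text{for all }\omega\perp\mathfrak{k}(y).$$
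Obstructions on $V_2$ are defined symmetrically.

\begin{lemma}\label{obstr}
If there is no obstruction on $V_1$, then the slice is flat.
\end{lemma}

\begin{proof}
Take a vertical vector $(U_1,U_2,v)$ at $(x_0,y_0,w)\in O$. By Lemma \ref{killing}, it extends along $\{x_0\}\times S_2$ to a vertical field $(U_1,Yy,v)$ with $Y\in\so(V_2)$. For each $y\in O_2$, this extends along $S_1\times\{y\}$ to a vertical field
$$(X_yx,Yy,v),\qquad X_y\in\so(V_1),\quad X_yx_0=U_1.$$
We must show that $X_y$ is constant.

Fix $y$, and let $Z(u)$ be the derivative of $X_y$ in the direction $u\in T_yS_2$. By Lemma \ref{ord}, applied to $\{x_0\}\times S_2$, it suffices to prove that $Z(u)=0$ for $u\perp\V_2(x_0,y)$. Let $\g$ be the Lie algebra of the foliation of $S_1\times\{y\}$. Since $Z(u)x_0=0$ and $\g$ is locally free, it even suffices to prove $Z(u)\in\g$.

We first record two properties of $Z$. By Lemma \ref{slice} with $I=\{2\}$, the vector $X_yx$ is independent of $y$ modulo $D_1(x)$. Hence $Z(u)\in\mathfrak{a}_1$. Next, move a horizontal vector $\xi$ by the geodesic flow of $S_2$. It stays orthogonal to our vertical field, and $\langle Yy,\xi_2\rangle$ is constant because $Y$ is Killing. So $\langle X_yx,\xi_1\rangle$ is constant, that is,
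\begin{equation}\label{star}
\langle Z(\xi_2)x,\xi_1\rangle=0\qquad\text{for all }x\in S_1\text{ and }(\xi_1,\xi_2)\perp\W_{(x,y)}.
\end{equation}
If $u\perp D_2(y)$, we may add $u$ to $\xi_2$ in (\ref{star}). Then $Z(u)x\in\g x$ for all $x$, and so $Z(u)\in\g$. It remains to treat $u\in D_2(y)$.

Let $u_a$ be an orthonormal basis of $D_2(y)$. Choose $X_a\in\mathfrak{k}(y)$ with $(X_ax,u_a)\in\W$ for all $x$, and put $Z_a=Z(u_a)$. For $\xi\perp\g x$, the vector $(\xi,-\sum_a\langle X_ax,\xi\rangle u_a)$ is orthogonal to $\W$. So (\ref{star}) gives
$$\sum_a\langle X_ax,\xi\rangle\langle Z_ax,\xi\rangle=0.$$
Let $Y_b$ be a basis of $\g$. By Lemma \ref{division}, there are $C_b\in\so(V_1)$ such that
$$\Omega(\omega,\omega)=\sum_a\langle X_a,\omega\rangle\langle Z_a,\omega\rangle+\sum_b\langle Y_b,\omega\rangle\langle C_b,\omega\rangle$$
is a four-form.

If $\xi\perp D_1(x)$, then $x\wedge\xi$ is orthogonal to all $X_a$, $Z_a$ and $Y_b$. Hence
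$$2\,\Omega(x\wedge\xi)=\sum_b\langle C_bx,\xi\rangle Y_b.$$
This element of $\g$ annihilates $x$, because $\Omega$ is a four-form. So it is zero, and $C_b\in\mathfrak{a}_1$. Thus $\im\Omega\subset\mathfrak{a}_1$. Also $\Omega(\omega,\omega)=0$ for $\omega\perp\mathfrak{k}(y)$. As there is no obstruction, $\Omega=0$.

Consider the linear map $D_2(y)\to\so(V_1)/\g$ given by $u_a\mapsto X_a$. Its kernel lies in $\V_2(x_0,y)$. Choose the basis $u_a$ adapted to this kernel, and discard the basis vectors in the kernel. The remaining $X_a$ are independent modulo $\g$. So $\Omega=0$ implies
$$Z_a\equiv\sum_cs_{ac}X_c\pmod\g,\qquad s_{ac}=-s_{ca}.$$
Evaluating at $x_0$ gives $\sum_cs_{ac}X_cx_0\in\g x_0$, which means $\sum_cs_{ac}u_c\in\V_2(x_0,y)$. A skew matrix annihilates the orthogonal complement of its image. Hence $Z(u)\in\g$ for all $u\in D_2(y)$ orthogonal to $\V_2(x_0,y)$.
\end{proof}

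\begin{lemma}\label{list}
If there is an obstruction on $V_1$, then $\mathfrak{a}_1=\so(E_1)\oplus\mathfrak{a}'$ with $\mathfrak{a}'\subset\so(E_1^\perp)$, where $m_1=\dim E_1-1$ satisfies $m_1+d_2\le d$ and
\begin{equation}\label{pairs}
(m_1,d_2)\in\{(3,3),(4,3),(5,3),(6,1),(6,3),(7,0),(7,1),(7,3)\}.
\end{equation}
If $E_1\ne V_1$, then $n_2=m_1+d_2=7$.
\end{lemma}

\begin{proof}
Let $E=E_1$ be given by Lemma \ref{skew}, so that $m_1\ge3$. Write $\mathfrak{k}=\mathfrak{k}(y)$. Choose a unit vector $x'\in E^\perp$ with $\dim\mathfrak{a}'x'$ maximal, or put $x'=0$ if $E=V_1$. Since $D_1(x)=\mathfrak{a}_1x$,
\begin{equation}\label{generic}
m_1+\dim\mathfrak{a}'x'=d-d_2.
\end{equation}
Let $\mathfrak{l}\subset\so(E)$ be the restriction to $E$ of $\{X\in\mathfrak{k}:Xx'=0\}$. By (\ref{span}) and (\ref{generic}), $\dim\mathfrak{l}\le m_1+d_2$. Applying (\ref{span}) at the multiples of $x+x'$, for $0\ne x\in E$, shows that $\mathfrak{l}$ spans every tangent space of the unit sphere of $E$. Killing fields descend to $\R P^{m_1}$, so Lemma \ref{RP} gives (\ref{pairs}) when $m_1\ge4$.

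Let $m_1=3$, so that $\Omega_E$ is a nonzero multiple of the volume form. Suppose that $\omega\in\Lambda^2E$ is orthogonal to $\mathfrak{l}$. The functional $\langle\cdot,\omega\rangle$ on $\mathfrak{k}$ factors through $X\mapsto Xx'$. So $\omega+x'\wedge\xi'\perp\mathfrak{k}$ for some $\xi'\in E^\perp$. The forms $\Omega$ and $\Omega'$ vanish on $\omega+x'\wedge\xi'$ and on $x'\wedge\xi'$, respectively. Hence $\Omega_E(\omega,\omega)=0$, and $\omega$ is decomposable. Since $\mathfrak{l}$ spans all tangent spaces, $\omega=0$. Therefore $\dim\mathfrak{l}=6$ and $d_2=3$.

Finally, let $E\ne V_1$. By (\ref{dims}) and (\ref{generic}), the foliation of $\{x'\}\times S_2$ has leaves of dimension $m_1+d_2\ge6$. It is not ordinary, so it has a single leaf, and $n_2=m_1+d_2$. By (\ref{parity}), only the pairs $(4,3)$, $(6,1)$ and $(7,0)$ remain.
\end{proof}

\subsection{The exceptional pairs of factors}

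\begin{lemma}\label{seven}
If the slice is not flat, then $d\ge7$, one of $n_1,n_2$ equals $7$, and the other is at least $7$.
\end{lemma}

\begin{proof}
By Lemma \ref{obstr} there are obstructions on both $V_1$ and $V_2$. Let $E_i$ and $m_i$ be given by Lemma \ref{list} and its symmetric version. If $d\le6$, then $(m_1,d_2)=(m_2,d_1)=(3,3)$. This forces $E_1=V_1$ and $n_1=3=d_1$, a contradiction. So $d\ge7$. Assume that $n_1\le n_2$.

\medskip
\textbf{Case I}, $n_1\ge7$. If some $E_i\ne V_i$, the other factor is $S^7$. Otherwise $n_i=m_i\le7$ for both $i$. The conclusion holds.

\medskip
It remains to exclude $n_1\le6$. In this situation $d_1\le1$ by (\ref{parity}), and $E_2=V_2$ by Lemma \ref{list}. So $n_2=m_2\in\{6,7\}$. Since $m_1\le6$, we have $d_2\ne0$, and $n_2$ is odd. Therefore
$$S_2=S^7,\qquad D_2=TS^7,\qquad\dim\V_1\equiv d_1,\qquad d=7+d_1.$$

\textbf{Case II}, $n_1\le6$ and $d_1=0$. We have $m_1=7-d_2$. This follows from (\ref{generic}) if $E_1=V_1$, and from Lemma \ref{list} otherwise. So $m_1=4$ or $6$, and $\mathfrak{a}'=0$ by (\ref{generic}). By Lemma \ref{killing}, $\W$ is the horizontal distribution of a flat $\so(E_1)$-connection over $S^7$. Thus there is a map $h:S^7\to SO(E_1)$ such that the leaves are the sets $\{(h(y)x,y):y\in S^7\}$. For a unit vector $x\in E_1$, the map $y\mapsto h(y)^{-1}x$ is a submersion $S^7\to S^{m_1}$, by (\ref{span}).

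Circle bundles over $S^6$ are trivial, so $m_1=4$. The fibre is a simply connected $3$-manifold, so the submersion has Hopf invariant $\pm1$. It factors through $SO(5)\to S^4$, and hence through $Sp(2)\to S^7\to S^4$, where the last map is the Hopf map. So the resulting map $S^7\to Sp(2)\to S^7$ has degree $\pm1$. Then the bundle $Sp(2)\to S^7$ has a section. This is impossible, since $\pi_6(S^3)=\mathbb{Z}_{12}$ and $\pi_6(Sp(2))=0$ (see \cite{BS}).

\medskip
\textbf{Case III}, $n_1\le6$ and $d_1=1$. Here $n_1$ is odd and $8-d_2\le n_1$. So $n_1=5$ and $d_2=3$. The algebra $\mathfrak{a}_1$ has an open orbit, so it is transitive and $D_1=TS^5$. Every leaf of $\W$ is then a fibre bundle over each factor. The factors are simply connected, so the leaf meets each one-factor slice transversally in a single leaf of that slice. The two kinds of slices therefore have homeomorphic leaf spaces:
$$S^5/\R\;\cong\;S^7/SU(2).$$
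In particular the first is Hausdorff, so it is the quotient of $S^5$ by a circle. By the Gysin sequences, the second Betti numbers of the two sides are $1$ and $0$. This is a contradiction.
\end{proof}

In summary, under the hypothesis of (B), Lemma \ref{seven} shows that every two-factor slice meeting $O$ is flat. By Lemma \ref{flat}, once the trivial factors are removed, $\F$ is the orbit foliation of a locally free isometric action. By Subsection \ref{homeg}, the Lie algebra of this action is $\R^a\oplus\su(2)^b$. Letting $SO(V_i)$ act on each trivial factor shows that the original foliation is homogeneous. This proves (B).

\end{document}
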